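\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\oE}{\overline{\mathbb{E}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scale}{\mathrm{scale}}
\newcommand{\move}{\mathrm{move}}
\newcommand{\draw}{\mathrm{draw}}

\begin{document}
\title{Genealogical distances in the Moran model with selection:\\ domination for two types, universality for many types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Moran model with finitely many types, type-dependent mutation and haploid, frequency-independent selection. It has been conjectured that selection makes the equilibrium genealogical distance of two individuals stochastically smaller. For two types we prove this for every population size and all parameters, together with its analogue for the first coalescence in a sample of any size.

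In general the conjecture is false. We show that every exchangeable random ultrametric is approximated by the equilibrium genealogies of such models, uniformly over all large population sizes. In particular, selection can make genealogical distances arbitrarily long with probability arbitrarily close to one.
\end{abstract}

\tableofcontents

\section{Introduction}

In a neutral Moran population in equilibrium, the time back to the most recent common ancestor of two individuals is a standard exponential random variable. Fit individuals have more offspring, so one expects selection to shorten this time. This paper examines whether it does.

We use the model of Seidel \cite{Sei15}, in which $N$ individuals carry one of $d$ types and two mechanisms act.
\begin{enumerate}
\item {\bf (Mutation)} Types change independently, according to an arbitrary Markov chain.
\item {\bf (Resampling with selection)} Every pair meets at rate $1$, and one of the two is replaced by an offspring of the other. The fitter one is more likely to be the parent.
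\end{enumerate}
Write $\DD_\infty(i,j)$ for the \emph{genealogical distance} in equilibrium, that is, twice the time back to the most recent common ancestor. The conjecture, as formulated in \cite[Subsection 3.4]{Sei15}, is that for all parameters
\begin{equation}\label{conj}
\PP\big(\DD_\infty(1,2)>2t\big)\le e^{-t}\qquad\text{for all }t\ge0 .
\end{equation}

The question goes back to the ancestral selection graph of Krone and Neuhauser \cite{KN97}. Depperschmidt, Greven and Pfaffelhuber \cite{DGP12} raised it for the tree-valued Fleming--Viot process, which is the limit $N\to\infty$. They expanded the Laplace transform of the distance for two types and weak selection. The main theorem of \cite{Sei15} represents the conditioned ancestral lines by a transformed backward process, and its application to distances gives (\ref{conj}) for two types, $N\to\infty$ and small $t$. Huss and Pfaffelhuber \cite{HP18} treat the tree length for two types under weak selection. They also show that dominance, a frequency-dependent effect that is absent here, can make trees longer.

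The strongest earlier result known to us is due to Grieshammer \cite[Theorem 3.1]{Gri18}. It gives (\ref{conj}) for two types and all $t$ in the limit $N\to\infty$. In \cite[Subsection 3.2]{Gri18} it is claimed, without proof, that this extends to any finite number of types.

We prove the following.
\begin{itemize}
\item For \emph{two types}, (\ref{conj}) holds for every $N$. More generally, the first coalescence in a sample of any size comes stochastically earlier than under neutrality, from any initial state (Theorem \ref{Ttwo}).
\item For \emph{many types}, (\ref{conj}) fails, and so does the extension claimed in \cite{Gri18}. In fact \emph{every} exchangeable random ultrametric is a limit of equilibrium genealogies (Theorem \ref{Tuniv}).
\end{itemize}
The number of types in our counterexamples is large and not explicit. We do not determine the smallest $d$ for which (\ref{conj}) fails, and $d=3$ remains open.

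For the first result we express the genealogy through family sizes, as in \cite{Gri18}. We then use a backward process which, unlike that of \cite{Sei15}, does not depend on the types along the tagged lines (Theorem \ref{Trep}). It extends the Sudbury--Lloyd self-duality of the biased voter model (\cite{SL95}, see \cite[Subsection 3.7]{SSV18}, and \cite{AS05} for the diffusion version) to tagged lines of descent.

The second result rests on the following mechanism. A tiny portion of a subpopulation is exposed to genetic drift, and whatever survives is amplified by selection. This is repeated many times. The first surviving clone floods the population and thereby suppresses all later attempts. Its size \emph{does not depend on the frequency of the subpopulation it came from}. So frequency-independent selection can reset frequencies, and it can impose a prescribed pedigree. The timing is supplied by a clock contained in the type, built by the classical method of exponential stages.

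Sections \ref{Smodels} and \ref{Sresults} contain the models and the results. Section \ref{Stool} develops the mechanism just described, and Section \ref{Sproofs} gives the proofs of the theorems.

\section{Formulation of the models}\label{Smodels}

\subsection{The Moran model and its genealogical distances}

Let $I=\{1,\dots,N\}$ be the set of sites and $K=\{0,\dots,d-1\}$ the set of types. The parameters are a mutation rate $B\ge0$, a stochastic matrix $b$ on $K$, a selection coefficient $S\in[0,N]$ and fitness values $0=\chi(0)<\dots<\chi(d-1)=1$. Put
\begin{equation}
p(u,v)=\frac12+\frac S{2N}\big(\chi(u)-\chi(v)\big),\qquad\text{so that}\quad p(u,v)+p(v,u)=1 .
\end{equation}

\begin{Definition}[Moran model]
The type configuration $x\in K^I$ has the following transitions.
\begin{enumerate}
\item {\bf (Mutation)} The type $x_i$ changes to $u$ at rate $Bb(x_i,u)$.
\item {\bf (Resampling)} For $i\ne j$, at rate $p(x_i,x_j)$ the individual at $i$ becomes the parent of the individuals at $i$ and $j$. The new configuration $x^{i\to j}$ has type $x_i$ at both sites.
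\end{enumerate}
\end{Definition}

For the model started at time $0$, let $\DD_T(i,j)$ be twice the time from $T$ back to the most recent common ancestor of the individuals at $i$ and $j$. It is $2T$ if there is no such ancestor. If $B>0$ and $b$ is irreducible, the types have a unique stationary law, which is exchangeable. We write $\DD_\infty$ for the distances in the stationary model with time set $\mathbb R$. These are the distances of \cite[Subsection 3.4]{Sei15}.

\subsection{The backward process for two types}

Let $K=\{0,1\}$ and $1\le m\le N$. With the convention $0^0=1$, put
\begin{equation}
s=\frac SN,\quad \alpha=\frac{1+s}2,\quad \beta=\frac{1-s}2,\quad q=\frac\beta\alpha\in[0,1],\quad \theta_0=Bb(1,0),\quad\theta_1=Bb(0,1).
\end{equation}

\begin{Definition}[Backward process]\label{Dback}
The process $(Y_t,w_t)_{t\ge0}$ takes values in $\{0,1\}^{N-m}\times(0,\infty)^K$ and starts from $Y_0\equiv0$ and $w_0\equiv1$. Let $|Y|$ be the number of ones in $Y$.
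\begin{enumerate}
\item {\bf (Background)} Each coordinate of $Y$ flips from $0$ to $1$ at rate $\alpha(|Y|+m)$, and from $1$ to $0$ at rate $\beta(N-|Y|)+\theta_0+q\theta_1$.
\item {\bf (Weight of a tagged line)} For $u\in K$,
\begin{equation}\label{wode}
\frac{d}{dt}w_t(u)=\theta_{1-u}\big(w_t(1-u)-w_t(u)\big)+su\,(N-m-2|Y_t|)\,w_t(u).
\end{equation}
\end{enumerate}
We write $\oE$ for the expectation and define
\begin{equation}
g_t(k)=\exp\Big(-(1-q)\theta_1\int_0^t|Y_r|\,dr\Big)\prod_{j=1}^kq^{Y_t(j)},\qquad 0\le k\le N-m .
\end{equation}
\end{Definition}

Note that $g_t(k)$ is non-negative and non-increasing in $k$.

\section{Formulation of the results}\label{Sresults}

\subsection{Product representation for family sizes}

Let $Z_i(t)$ be the number of individuals at time $t$ that descend from the individual at site $i$ at time $0$.

\begin{Theorem}[Product representation]\label{Trep}
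Let $K=\{0,1\}$. For all $x\in K^I$, all $A\subset I$ with $|A|=m$ and all $t\ge0$,
\begin{equation}\label{rep}
\EE_x\Big[\prod_{i\in A}Z_i(t)\Big]=e^{-\binom m2t}\;\oE\Big[g_t\Big(\sum_{j\notin A}x_j\Big)\prod_{i\in A}w_t(x_i)\Big].
\end{equation}
\end{Theorem}

This records less than the representation of extended ancestral lines in \cite{Sei15}. In return, all tagged lines carry the \emph{same} random weight $w_t$. This produces the squares that drive the next result.

\subsection{Two types: domination}

\begin{Theorem}[Domination for every population size]\label{Ttwo}
Let $K=\{0,1\}$ and $2\le m\le N$. Let $S\in[0,N]$, $B$ and $b$ be arbitrary.
\begin{enumerate}
\item[a)] Let $J$ be a uniformly chosen $m$-element subset of $I$, independent of the model. For every initial distribution and all $0\le t<T$,
\begin{equation}\label{dom}
\PP\Big(\min_{i\ne j\in J}\DD_T(i,j)>2t\Big)\le e^{-\binom m2t}.
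\end{equation}
\item[b)] If $\theta_0,\theta_1>0$, the same bound holds for $\DD_\infty$, every fixed $m$-element set $J$ and all $t\ge0$. It is strict if and only if $S>0$, $m<N$ and $t>0$.
\end{enumerate}
\end{Theorem}

The right-hand side of (\ref{dom}) is the neutral value. Taking $m=2$ gives (\ref{conj}) for two types.

\subsection{Many types: universality}

An \emph{exchangeable random ultrametric} is a random symmetric array $\rho=(\rho(i,j))_{i,j\in\mathbb N}$ with values in $[0,\infty)$ and zero diagonal, such that $\rho(i,k)\le\max\{\rho(i,j),\rho(j,k)\}$ and such that its law is invariant under finite permutations of $\mathbb N$. Off-diagonal zeros are allowed.

\begin{Theorem}[Every genealogy occurs]\label{Tuniv}
Let $\rho$ be an exchangeable random ultrametric, $n\ge2$ and $\eps>0$. There are $d_0$ and $N_0$ with the following property. For every $d\ge d_0$ there are $B>0$, a matrix $b$ with positive entries, $S\in(0,N_0]$ and $\chi$ such that, for every $N\ge N_0$, one can couple $\DD_\infty$ and $\rho$ with
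\begin{equation}
\PP\Big(\max_{i,j\le n}|\DD_\infty(i,j)-\rho(i,j)|>\eps\Big)\le\eps .
\end{equation}
\end{Theorem}

The class of limits cannot be larger, because exchangeability and the ultrametric inequality are preserved under convergence in law. Choosing $\rho(i,j)=2t+2$ for all $i\neq j$ gives the following.

\begin{Corollary}[The conjecture is false]\label{Cfalse}
For all $t>0$ and $\eps>0$ there are $d$, $B$, $b$, $S$, $\chi$ and $N_0$, with $b$ irreducible, such that
\begin{equation}
\PP\big(\DD_\infty(1,2)\ge2t+1\big)\ge1-\eps\qquad\text{for all }N\ge N_0 .
\end{equation}
In particular, (\ref{conj}) fails for all sufficiently large $d$, and the mean distance has no upper bound that is uniform in the parameters.
\end{Corollary}

\begin{Remark}
The parameters in Theorem \ref{Tuniv} and Corollary \ref{Cfalse} do not depend on $N$. So the conclusions pass to the limit $N\to\infty$, which is the tree-valued Fleming--Viot process in equilibrium (see \cite{DGP12} and \cite[Subsection 3.4]{Sei15}).
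\end{Remark}

\section{The key tool: fast schedules}\label{Stool}

In this section mutation and fitness may depend on time. The dependence on time is removed in Subsection \ref{SSuniv}.

\subsection{Definition and elementary operations}

Let $E$ be a finite set of \emph{labels}, which play the role of types. A \emph{schedule} is a finite sequence of phases. A phase consists of a duration, a rate matrix $Q$ on $E$ and a function $f:E\to\mathbb R$. During the phase, labels mutate according to $Q$. An individual with label $e$ replaces a given individual with label $e'$ at rate $\frac12+\frac1{2N}(f(e)-f(e'))$, where $N$ is so large that this lies in $[0,1]$. A phase with $Q=0$ and $f=0$ is called \emph{neutral}.

To keep track of descent we also give each individual a \emph{colour} from a finite set $M$. Colours are inherited, never mutate and influence no rate. The empirical distribution of labels and colours lies in the simplex $\Delta=\mathcal M_1(E\times M)$, which we equip with the $\ell^1$-norm. For $x\in\Delta$ we write $x(e)=\sum_ax(e,a)$. The \emph{distance} of two kernels on $\Delta$ is the supremum over $x$ of the Wasserstein distance of their values at $x$.

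We use the standard diffusion approximation \cite[Theorems 8.2.8 and 1.6.1]{EK86}. As $N\to\infty$, the transition kernel of a phase converges, uniformly in the initial state, to that of the Wright--Fisher diffusion $X$ on $\Delta$. This is a Feller process. The drift of $X(e,a)$ is
\begin{equation}
\sum_{e'}X(e',a)Q(e',e)+X(e,a)\Big(f(e)-\sum_{e'}X(e')f(e')\Big),
\end{equation}
and $d\langle X(z),X(z')\rangle=X(z)\big(\mathbf 1\{z=z'\}-X(z')\big)\,dt$ for $z,z'\in E\times M$. The \emph{kernel of a schedule} is the composition of the diffusion kernels of its phases.

\begin{Definition}[Fast kernels]
A Feller kernel on $\Delta$ is \emph{fast} if, for every $\eps>0$, it lies within distance $\eps$ of the kernel of a schedule of total duration at most $\eps$.
\end{Definition}

Uniform limits of fast kernels are fast. Compositions of fast kernels are also fast. Indeed, for a Feller kernel $P$ the map $\nu\mapsto\nu P$ is uniformly continuous on the compact space $\mathcal M_1(\Delta)$, so composition is continuous under uniform convergence of Feller kernels.

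\begin{Lemma}[Linear operations]\label{Llin}
The following deterministic kernels are fast.
\begin{enumerate}
\item $\scale(e,\lambda)$, for $\lambda>0$: multiply $x(e,\cdot)$ by $\lambda$ and normalize.
\item $\move(e\to e',r)$, for $r\in[0,1]$: transfer the fraction $r$ of $x(e,a)$ to $(e',a)$, for every colour $a$.
\end{enumerate}
We omit $r$ if $r=1$.
\end{Lemma}

\begin{proof}
Run a phase with parameters $(Q/\sigma,f/\sigma)$ for time $\sigma$. The martingale part has quadratic variation $O(\sigma)$, and the drift is Lipschitz. By the inequalities of Doob and Gronwall, as $\sigma\to0$ the kernel converges uniformly to the time-one map of the drift for $(Q,f)$. For $Q=0$ and $f=(\log\lambda)\mathbf 1_{\{e\}}$ this map is $\scale(e,\lambda)$. For $f=0$ and the single rate $Q(e,e')=-\log(1-r)$ it is $\move(e\to e',r)$. The case $r=1$ is a uniform limit.
\end{proof}

\subsection{Drawing a single parent}

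Reserve two auxiliary labels $o,o'\in E$. If $x(e)>0$, a \emph{clone from $e$} is a pair $(\xi,a)$ of independent random variables, where $\xi$ is standard exponential and the colour $a$ has law $x(e,\cdot)/x(e)$. The next lemma uses the classical cluster representation of Feller's branching diffusion.

\begin{Lemma}[Lottery]\label{Llot}
Let $e\notin\{o,o'\}$ and $\lambda,\Gamma>0$. There is a fast kernel that acts as follows on states with $x(o)=0$. Take a Poisson number, with mean $\lambda x(e)$, of independent clones $(\xi,a)$ from $e$. Add $\Gamma\xi\,\delta_{(o',a)}$ to $x$ for each of them, and normalize.
\end{Lemma}

\begin{proof}
Define $P$ on all of $\Delta$ by applying first $\move(o\to o')$ and then the stated rule. This is a Feller kernel. For $\sigma>0$ let $P_\sigma$ be the composition of the following steps:
\begin{enumerate}
\item $\move(o\to o')$;
\item $\scale(e,1+\lambda\sigma/2)$ and $\move\big(e\to o,\ \lambda\sigma/(2+\lambda\sigma)\big)$;
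\item a neutral phase of duration $\sigma$;
\item $\scale(o,2\Gamma/\sigma)$ and $\move(o\to o')$.
\end{enumerate}
By Lemma \ref{Llin}, $P_\sigma$ is a uniform limit of kernels of schedules of duration at most $2\sigma$. Since $\Delta$ is compact, it suffices to show that $P_\sigma(x_\sigma,\cdot)\Rightarrow P(x,\cdot)$ whenever $\sigma\to0$ and $x_\sigma\to x$.

Let $(X_t)_{t\le\sigma}$ be the diffusion in step 3, and put $V_a(r)=2\sigma^{-1}X_{\sigma r}(o,a)$ for $r\in[0,1]$. Then $V_a(0)\to\lambda x(e,a)$, and the $V_a$ are martingales with
\[
d\langle V_a,V_{a'}\rangle=\big(2\cdot\mathbf 1\{a=a'\}V_a-\sigma V_aV_{a'}\big)\,dr .
\]
For $\vartheta_a\ge0$ put $v_a(r)=\vartheta_a/(1+(1-r)\vartheta_a)$, so that $v_a'=v_a^2$, and let $U=\sum_av_aV_a$. By It\^o's formula $e^{-U}$ has drift $-\frac\sigma2U^2e^{-U}$, which is at most $\sigma$ in absolute value. Hence
\[
\EE\exp\Big(-\sum_a\vartheta_aV_a(1)\Big)\longrightarrow\exp\Big(-\sum_a\lambda x(e,a)\frac{\vartheta_a}{1+\vartheta_a}\Big).
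\]
The limit is the Laplace transform of the total clone masses of the different colours. Moreover, $X_\sigma$ converges in probability to the image of $x$ under step 1. Step 4 removes from $X_\sigma$ the mass on $o$, adds $\Gamma\sum_aV_a(1)\delta_{(o',a)}$ and normalizes. This gives the claim.
\end{proof}

For $e,e'\notin\{o,o'\}$ and $\gamma>0$, define on $\{x(e)>0\}$ the random map
\begin{equation}
\draw(e\to e',\gamma):\quad x\mapsto\frac{x+\gamma\xi\,\delta_{(e',a)}}{1+\gamma\xi},\qquad(\xi,a)\text{ a clone from }e .
\end{equation}
The mass that it adds does not depend on $x(e)$.

\begin{Lemma}[A single clone]\label{Ldraw}
For all $\eta,\eps>0$ there is a fast kernel that is within total variation distance $\eps$ of $\draw(e\to e',\gamma)$ at every $x$ with $x(e)\ge\eta$ and $x(o)=x(o')=0$.
\end{Lemma}

\begin{proof}
Apply the lottery of Lemma \ref{Llot} $k$ times, then $\scale(o',\gamma/\Gamma)$ and $\move(o'\to e')$. If exactly one clone appears in total, the result is that of $\draw(e\to e',\gamma)$ for this clone. The state does not change before the first clone appears, so the first clone has the required law. There are three ways to fail.
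\begin{itemize}
\item No clone appears. This has probability at most $e^{-k\lambda\eta}$.
\item The first successful lottery yields a second clone. This has probability at most $\lambda$.
\item A later lottery succeeds. After the first clone $(\xi,a)$ the label $e$ has mass at most $(1+\Gamma\xi)^{-1}$, so this has probability at most $k\lambda\,\EE[(1+\Gamma\xi)^{-1}]$.
\end{itemize}
Choose first $\lambda$ small, then $k$ large, and then $\Gamma$ large.
\end{proof}

\subsection{One generation with prescribed parents}

Let $C$ be a finite set of \emph{classes} and fix $c_0\in C$. Take
\[
E=C\cup C'\cup C''\cup\{o,o'\},
\]
where $C'=\{c':c\in C\}$ and $C''=\{c'':c\in C\}$ are disjoint copies of $C$. A label $c\in C$ belongs to class $c$, and all other labels belong to class $c_0$. Write $x[c]$ for the mass of class $c$, and $x[c,a]$ for the part of it that has colour $a$.

\begin{Proposition}[One generation]\label{Pgen}
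Let $\phi:C\to C$, let $\pi$ be a strictly positive probability vector on $C$, and let $\eta,\zeta>0$. There is a schedule of duration at most $\zeta$ with the following property for all sufficiently large $N$.

If the initial state $x$ satisfies $\min_cx[c]\ge\eta$, then the final state $X$ can be coupled with random colours $(\kappa_c)_{c\in C}$ such that $\PP(\kappa_c=a)=x[c,a]/x[c]$ and
\begin{equation}\label{gen}
\EE\Big\|X-\sum_{c\in C}\pi_c\,\delta_{(c,\kappa_{\phi(c)})}\Big\|\le\zeta .
\end{equation}
\end{Proposition}

\begin{proof}
For $l\in\mathbb N$ and $\gamma\in(0,1)$ consider these operations.
\begin{enumerate}
\item Move all labels outside $C$ to $c_0$.
\item For each $c$ apply $\draw(c\to c',1)$, and call the colour of the clone $\kappa_c$.
\item For each $c$ apply $\draw(\phi(c)'\to c'',\gamma\pi_c/l)$ a total of $l$ times.
\item Scale all labels outside $C''$ by $\gamma^2$, and then move each $c''$ to $c$.
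\end{enumerate}
Step 2 does not change the colour proportions within the labels of $C$, so $\kappa_c$ has the stated law. After step 2 the label $c'$ carries only the colour $\kappa_c$. Let $\bar x$ be the state at that point, and let $\xi_{c,1},\dots,\xi_{c,l}$ be the exponential variables used for $c$ in step 3. The final state is the normalization of
\[
\gamma\bar x+\sum_c\pi_c\Big(\frac1l\sum_{k=1}^l\xi_{c,k}T_{c,k}\Big)\delta_{(c,\kappa_{\phi(c)})},
\]
where the factors $T_{c,k}$ come from the successive normalizations and lie between $1$ and $\prod_{\tilde c,\tilde k}(1+\gamma\xi_{\tilde c,\tilde k})$. By the law of large numbers, (\ref{gen}) holds for these operations with $\zeta/3$ in place of $\zeta$, uniformly in $x$, if first $l$ is large and then $\gamma$ is small. Fix such $l$ and $\gamma$.

In each of the finitely many draws, $o$ and $o'$ are empty. The mass of the source label is bounded below by an almost surely positive function of $\eta$ and the exponential variables, and this function does not depend on $x$. So Lemma \ref{Ldraw}, with a sufficiently small threshold, replaces all draws by fast kernels at an arbitrarily small total variation cost. The resulting composition is fast. Approximate it by a schedule, and then take $N$ large.
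\end{proof}

\section{Proofs}\label{Sproofs}

\subsection{Proof of Theorem \ref{Trep}}

Put
\[
W_t(A,x)=e^{\binom m2t}\,\EE_x\Big[\prod_{i\in A}Z_i(t)\Big].
\]
This function is invariant under simultaneous permutations of $A$ and $x$.

{\it The backward equation.} Condition on the first event. If it is $i\to j$, then the individual at $j$ leaves no descendants, and the family of $i$ is the union of the families of the two children. So the product vanishes if $j\in A$. If $i\in A$ and $j\notin A$, it splits into two products, which have the same expectation because $x^{i\to j}$ is invariant under the exchange of $i$ and $j$. The pairs inside $A$ contribute the killing rate $\binom m2$, which cancels the exponential prefactor. Thus $W_0\equiv1$ and $\partial_tW_t(A,\cdot)=G_AW_t(A,\cdot)$, where
\begin{equation}\label{GA}
\begin{split}
G_A\varphi(x)=L^{\rm mut}\varphi(x)&+\sum_{i,j\notin A,\ i\ne j}p(x_i,x_j)\big[\varphi(x^{i\to j})-\varphi(x)\big]\\
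&+\sum_{i\in A,\ j\notin A}\big[2p(x_i,x_j)\varphi(x^{i\to j})-\varphi(x)\big]
\end{split}
\end{equation}
and $L^{\rm mut}$ is the mutation generator.

{\it The generator relation.} Index the coordinates of $Y$ by $I\setminus A$ and put
\[
H(x;y,w)=\prod_{i\in A}w(x_i)\prod_{j\notin A}q^{x_jy_j}.
\]
For $u,v\in\{0,1\}$ the following identities are checked case by case, using $\beta=\alpha q$, $\alpha+\beta=1$ and $\alpha-\beta=s$:
\begin{align}
p(u,v)q^{2u}+p(v,u)q^{2v}&=q^{u+v},\label{i1}\\
p(u,v)q^u+p(v,u)q^v&=\alpha q^{u+v}+\beta,\label{i2}\\
2p(u,v)-1&=\alpha(q^v-1)+su,\label{i3}\\
2p(u,v)q^u-q^v&=\beta(1-q^v)-su\,q^v,\label{i4}\\
\theta_{1-v}(q^{1-v}-q^v)&=(\theta_0+q\theta_1)(1-q^v)-(1-q)\theta_1q^v.\label{i5}
\end{align}
We read off the action of $G_A$ on $H(\cdot\,;y,w)$ term by term.
\begin{itemize}
\item A pair $i,j\notin A$ with $y_i=y_j$ contributes nothing. This is clear for $y_i=y_j=0$, and it is (\ref{i1}) for $y_i=y_j=1$. By (\ref{i2}), a pair with $y_i\ne y_j$ jumps to $(1,1)$ at rate $\alpha$ and to $(0,0)$ at rate $\beta$.
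\item Let $i\in A$ and $j\notin A$. If $y_j=0$, then (\ref{i3}) gives a flip of $y_j$ at rate $\alpha$ and the term $sx_iH$. If $y_j=1$, then (\ref{i4}) gives a flip at rate $\beta$ and the term $-sx_iH$.
\item By (\ref{i5}), mutation at a site $j\notin A$ with $y_j=1$ gives a flip at rate $\theta_0+q\theta_1$ and the term $-(1-q)\theta_1H$. Mutation at $i\in A$ acts on the factor $w(x_i)$ as the first term of (\ref{wode}).
\end{itemize}
Let $\overline L$ be the generator of the backward process. Adding the contributions gives
\[
\big[G_AH(\cdot\,;y,w)\big](x)=\big[\overline LH(x;\cdot)\big](y,w)-(1-q)\theta_1|y|\,H(x;y,w).
\]
The process $w$ is bounded on bounded time intervals. By Dynkin's formula, the function
\[
x\mapsto\oE\Big[\exp\Big(-(1-q)\theta_1\int_0^t|Y_r|\,dr\Big)H(x;Y_t,w_t)\Big]
\]
therefore solves the same finite linear system as $W_t(A,\cdot)$, with the same initial value. So the two are equal. Permuting the coordinates of $Y$ preserves its law and does not change $|Y|$ or $w$. Hence we may list first the sites $j\notin A$ with $x_j=1$, which gives (\ref{rep}). \qed

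\subsection{Proof of Theorem \ref{Ttwo}}

Let $F_t(x)=\sum_{|A|=m}W_t(A,x)$. The sum $\sum_{|A|=m}\prod_{i\in A}Z_i(t)$ counts the $m$-element sets of individuals at time $t$ whose ancestors at time $0$ are distinct. By the Markov property at time $T-t$, inequality (\ref{dom}) follows from
\begin{equation}\label{goal}
F_t(x)\le\binom Nm\qquad\text{for all }x\text{ and }t .
\end{equation}
We show that $F$ is a subsolution for a Moran model with \emph{weaker} selection.

{\it The first step: an equation for $F$.} Call a pair $\{i,j\}$ discordant if $x_i\neq x_j$. For such a pair let $x^{11}$ and $x^{00}$ be the configurations obtained by setting both types to $1$ and to $0$. The generator of the types is
\[
L_s\varphi(x)=L^{\rm mut}\varphi(x)+\sum_{\{i,j\}\text{ discordant}}\Big[\frac{1+s}2\varphi(x^{11})+\frac{1-s}2\varphi(x^{00})-\varphi(x)\Big].
\]
Sum (\ref{GA}) over $A$. For $D\subset I\setminus\{i,j\}$ with $|D|=m-1$ we have
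\[
2W_t(D\cup\{i\},x^{i\to j})=W_t(D\cup\{i\},x^{i\to j})+W_t(D\cup\{j\},x^{i\to j}).
\]
So the sum contains every term of $L_sF_t$ except those in which both resampling sites lie in $A$. That is,
\begin{equation}\label{Feq}
\partial_tF_t(x)=L_sF_t(x)-\sum_{\{i,j\}\text{ discordant}}\Lambda_{ij},
\end{equation}
where
\[
\Lambda_{ij}=\sum_{A\supset\{i,j\}}\big[\alpha W_t(A,x^{11})+\beta W_t(A,x^{00})-W_t(A,x)\big].
\]

Fix $t$, $x$ and a discordant pair $\{i,j\}$. Write $w=w_t$, $g=g_t$ and $\delta=w(1)-w(0)$. For $D\subset I\setminus\{i,j\}$ put
\[
w_D=\prod_{l\in D}w(x_l),\qquad k_D=\sum_{l\notin D\cup\{i,j\}}x_l,\qquad\text{and let}\quad\Sigma_{ij}=\sum_{|D|=m-2}w_D\,g(k_D)\ge0 .
\]
By Theorem \ref{Trep},
\begin{equation}\label{Lam}
\Lambda_{ij}=\oE\Big[\Sigma_{ij}\big(\alpha w(1)^2+\beta w(0)^2-w(0)w(1)\big)\Big]=\oE\Big[\Sigma_{ij}\big(\beta\delta^2+s\,w(1)\delta\big)\Big].
\end{equation}
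The term $s\,w(1)\delta$ can be negative. We absorb it into the generator.

{\it The second step: a bound on an increment of $F$.} We claim that
\begin{equation}\label{incr}
F_t(x^{11})-F_t(x^{00})\le\oE\Big[\Sigma_{ij}\Big(2\,\frac{N-1}{m-1}\,w(1)\delta-\delta^2\Big)\Big].
\end{equation}
Use (\ref{rep}) and consider the contribution of each $A$ inside the expectation.
\begin{itemize}
\item The sets containing both $i$ and $j$ contribute $\Sigma_{ij}(w(1)^2-w(0)^2)=\Sigma_{ij}(2w(1)\delta-\delta^2)$.
\item A set $D$ containing neither contributes $w_D\,(g(k_D+2)-g(k_D))\le0$.
\item A set $D\cup\{i\}$ or $D\cup\{j\}$, with $|D|=m-1$, contributes $w_D\,[w(1)g(k_D+1)-w(0)g(k_D)]$.
\end{itemize}
In the last case let $l\in D$ and $D'=D\setminus\{l\}$. Then $k_{D'}\in\{k_D,k_D+1\}$, so $g(k_D+1)\le g(k_{D'})\le g(k_D)$. Also $\delta w(0)\le\delta w(1)$. Hence the contribution is at most
\[
\delta\,w(x_l)\,w_{D'}\,g(k_{D'})\le\delta\,w(1)\,w_{D'}\,g(k_{D'}).
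\]
Average over the $m-1$ choices of $l$ and sum over $D$. Each $D'$ arises from $N-m$ pairs $(D,l)$. So the sets of the last kind contribute at most $2\frac{N-m}{m-1}\Sigma_{ij}w(1)\delta$ in total. This proves (\ref{incr}).

{\it The third step: comparison.} Put
\[
c=\frac{s(m-1)}{2(N-1)},\qquad s'=s-2c=s\,\frac{N-m}{N-1}\in[0,1].
\]
By (\ref{Lam}) and (\ref{incr}),
\[
\Lambda_{ij}\ge c\,\big[F_t(x^{11})-F_t(x^{00})\big]+(\beta+c)\,\oE\big[\Sigma_{ij}\delta^2\big].
\]
Inserting this in (\ref{Feq}) gives $\partial_tF_t=L_{s'}F_t-R_t$ with
\begin{equation}\label{Rt}
R_t(x)\ge(\beta+c)\sum_{\{i,j\}\text{ discordant}}\oE\big[\Sigma_{ij}\delta^2\big]\ge0 .
\end{equation}
Since $L_{s'}$ is a Markov generator and $F_0\equiv\binom Nm$,
\begin{equation}\label{duh}
F_t=\binom Nm-\int_0^te^{(t-r)L_{s'}}R_r\,dr\le\binom Nm .
\end{equation}
This is (\ref{goal}) and proves a). The bound in b) follows by stationarity and exchangeability.

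Equality holds if $t=0$ or $S=0$. It also holds if $m=N$, since then the first resampling event is a coalescence. Now let $S>0$, $m<N$ and $r>0$. With positive probability $Y\equiv0$ on $[0,r]$. On this event $g_r\equiv1$, and (\ref{wode}) gives
\[
\frac d{dt}\delta=-(\theta_0+\theta_1)\delta+s(N-m)w(1)\qquad\text{on }[0,r].
\]
So $\delta>0$ at time $r$. As $\beta+c>0$, (\ref{Rt}) shows that $R_r(x)>0$ for every non-constant $x$. For $\theta_0,\theta_1>0$ the generator $L_{s'}$ is irreducible, so the inequality in (\ref{duh}) is strict for all $x$ and all $t>0$. \qed

\subsection{Proof of Theorem \ref{Tuniv}}\label{SSuniv}

Let $\eps\in(0,1)$. We write $O(\eps)$ for a quantity bounded by $\eps$ times a constant that depends only on $n$. It suffices to prove the theorem with $O(\eps)$ in place of $\eps$. We encode $\rho$ in a deterministic pedigree, realize the pedigree by a periodic schedule, and then replace the schedule by a clock.

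\medskip
{\it The first step: the pedigree.} Fix an integer $m\ge n^2/\eps$ and put $h=\eps$. Choose $k_*\in\mathbb N$ with $\PP(\max_{i,j\le m}\rho(i,j)>2hk_*)\le\eps$. Replace each off-diagonal entry of $(\rho(i,j))_{i,j\le m}$ by
\[
\tilde\rho(i,j)=2h\min\big\{k_*,\ \lfloor\rho(i,j)/(2h)\rfloor+1\big\}.
\]
Then $\tilde\rho$ is an exchangeable ultrametric on $[m]=\{1,\dots,m\}$ with finitely many possible values. With probability at least $1-\eps$, all its entries are within $2h$ of those of $\rho$.

Choose a large $l_*\ge(k_*+1)/\eps$ and put $\mathcal L=\{k_*+1,\dots,k_*+l_*\}$. Choose values $\rho_l$, $l\in\mathcal L$, of $\tilde\rho$ whose empirical distribution is within total variation distance $\eps$ of the law of $\tilde\rho$.

The set of classes is $C=\mathcal L\times[m]$. For $1\le k\le k_*+l_*$ define the parent map $\Phi_k:C\to C$ by
\[
\Phi_k(l,i)=\begin{cases}\big(l,\ \min\{i':\rho_l(i,i')\le2h(l-k)\}\big)&\text{if }k\le l,\\ (l,i)&\text{if }k>l.\end{cases}
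\]
The balls of an ultrametric are nested. So for $k\le l$ the map $\Psi_{k,l}=\Phi_k\circ\dots\circ\Phi_l$ agrees with $\Phi_k$ on $\{l\}\times[m]$, and
\begin{equation}\label{ped}
\Psi_{k,l}(l,i)=\Psi_{k,l}(l,i')\iff\rho_l(i,i')\le2h(l-k).
\end{equation}
Define target frequencies on $C$ by
\[
\pi^k=\begin{cases}\mathrm{Unif}(C)&\text{if }0\le k\le k_*,\\ (1-\eps)\,\mathrm{Unif}(\{k\}\times[m])+\eps\,\mathrm{Unif}(C)&\text{if }k\in\mathcal L.\end{cases}
\]
All their entries are at least $2\eta$, where $\eta=\eps/(2|C|)$.

\medskip
{\it The second step: the schedule.} Take $E$ as in Proposition \ref{Pgen}, and take the colour set $M=C$. Put $T_0=(k_*+l_*+1)h$. For $R\in\mathbb N$ and $\tau=h/R$, divide $[0,T_0)$ into the \emph{slots} $[j\tau,(j+1)\tau)$. The target of slot $j$ is $\pi^{\lfloor j/R\rfloor}$. Each slot consists of an \emph{active part} of duration at most $\zeta\le\eps\tau$, followed by a neutral phase.
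\begin{itemize}
\item In slot $0$, the active part approximates the moves that spread every label evenly over $C$. For large $N$ its expected error is at most $\zeta$, from any initial state. This is possible by Lemma \ref{Llin}.
\item In slot $j\ge1$, the active part is given by Proposition \ref{Pgen} with $\eta$, $\zeta$ and the target of the slot. The parent map is $\phi_j=\Phi_{j/R}$ if $R$ divides $j$, and $\phi_j=\mathrm{id}$ otherwise.
\end{itemize}
The estimates below hold for every configuration at time $0$ and all $N\ge N_1$, where $N_1$ is chosen after $R$ and $\zeta$.

Let $\mathcal G$ be the event that, throughout the neutral part of every slot, every class frequency is within $\eta$ of its target. On $\mathcal G$, all class frequencies are at least $\eta$ at the start of every slot $j\geq1$.

Suppose a slot starts in this way, or is slot $0$. By Markov's inequality, a given class frequency ends the active part more than $\eta/2$ away from its target with probability at most $2\zeta/\eta$. During the neutral part this frequency is a martingale $\mathcal N$ with jumps $\pm1/N$, each at rate at most $N^2/8$. So $\exp(\lambda\mathcal N_t-\lambda^2t/4)$ is a supermartingale for $|\lambda|\le N$. Taking $\lambda=\pm\tau^{-1/2}$ shows that $\mathcal N$ moves by more than $\eta/2$ with probability at most $4e^{-\eta/(2\sqrt\tau)}$. Therefore
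\[
\PP(\mathcal G^c)\le\frac{T_0}\tau\,|C|\Big(4e^{-\eta/(2\sqrt\tau)}+\frac{2\zeta}\eta\Big).
\]
Fix $R$ so large that the first term is at most $\eps/2$. Then $\PP(\mathcal G^c)\le\eps$ for small $\zeta$.

\medskip
{\it The third step: the genealogy under the schedule.} Fix $l\in\mathcal L$ and a time $t\in[lh,(l+1)h)$ in the neutral part of a slot. Sample $n$ distinct individuals uniformly at time $t$. We claim that for small $\zeta$ the following has probability at least $1-2\eps$:
\begin{equation}\label{claim}
\parbox{0.8\textwidth}{for all $k\in\{l-k_*,\dots,l\}$, two sampled individuals of classes $c_1$ and $c_2$ have the same ancestor at time $kh$ if and only if $\Psi_{k,l}(c_1)=\Psi_{k,l}(c_2)$.}
\end{equation}

Fix such a $k$, put $j_0=kR$, and colour the population at time $kh$ in any way. Let $\mathcal G_j\supset\mathcal G$ be the event that all class frequencies are at least $\eta$ at the starts of the slots $1,\dots,j$. On $\mathcal G_{j_0}$, let $(\kappa_c)$ be the colours that Proposition \ref{Pgen} provides for slot $j_0$.

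For $j\ge j_0$, call an individual of class $c$ in the neutral part of slot $j$ \emph{wrong} if its colour is not $\kappa_{\phi_{j_0}\circ\dots\circ\phi_j(c)}$. The fraction of wrong individuals is a martingale during this neutral part. Let $a_j$ be the expectation of this fraction times $\mathbf 1_{\mathcal G_j}$. By (\ref{gen}), $a_{j_0}\le\zeta$.

Apply (\ref{gen}) again in slot $j+1$. On $\mathcal G_{j+1}$, the conditional probability that the colour drawn from a given class is wrong is at most the current wrong fraction divided by $\eta$. Hence
\[
a_{j+1}\le\zeta+a_j/\eta,\qquad\text{and so}\qquad a_j\le\omega:=\zeta\,\frac{T_0}\tau\,\eta^{-T_0/\tau}.
\]
Thus the event that $\mathcal G$ occurs and some sampled individual, of class $c$ say, does not have the colour $\kappa_{\Psi_{k,l}(c)}$ has probability at most $n\omega$. We use this for two colourings.
\begin{itemize}
\item Colour each individual at time $kh$ by its class. Then $\kappa_c=c$. So on $\mathcal G$, except with probability $n\omega$, sampled individuals with different values of $\Psi_{k,l}$ have ancestors of different classes. In particular they have different ancestors.
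\item Colour the individuals at time $kh$ independently and uniformly. Consider the event that $\mathcal G$ occurs and two sampled individuals have the same value of $\Psi_{k,l}$ but different ancestors. This event is independent of the colouring. Given the event, such a pair has different colours with probability at least $1/2$. So the event has probability at most $2n\omega$.
\end{itemize}
Fix $\zeta$ so small that also $3n\omega(k_*+1)\le\eps$. This proves the claim.

On $\mathcal G$, the class frequencies at time $t$ are within $\ell^1$-distance $\eps$ of $\pi^l$. Recall that $m\ge n^2/\eps$, and take $N_1\ge n^2/\eps$. Then, up to total variation distance $O(\eps)$, the classes of the sample are $(l,i_1),\dots,(l,i_n)$, where $i_1,\dots,i_n\in[m]$ are distinct and uniformly chosen.

Suppose that $\rho_l(i_a,i_b)=2hr$, where $1\le r\le k_*$. By (\ref{ped}) and (\ref{claim}), the two individuals have the same ancestor at time $(l-r)h$ and different ancestors at time $(l-r+1)h$. Their genealogical distance is therefore within $2h$ of $\rho_l(i_a,i_b)$.

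Now let $t$ be uniform on $[0,T_0)$. Up to an error $O(\eps)$, it lies in a neutral part and $l=\lfloor t/h\rfloor$ is uniform on $\mathcal L$. By the choice of the $\rho_l$ and the exchangeability of $\tilde\rho$, we obtain the following.
\begin{equation}\label{sched}
\parbox{0.8\textwidth}{The sample can be coupled with $\rho$ so that, with probability $1-O(\eps)$, it has a common ancestor after time $0$ and its distances are within $O(\eps)$ of $(\rho(i,j))_{i,j\le n}$.}
\end{equation}
All the estimates were obtained for fixed $t$ and an arbitrary configuration at time $0$. So (\ref{sched}) also holds if the law of that configuration depends on $t$.

\medskip
{\it The fourth step: the clock.} The schedule is now fixed. Repeat it periodically, and write $(Q_z,f_z)$ for its parameters at $z\in\mathbb T=\mathbb R/T_0\mathbb Z$. They are piecewise constant, with finitely many switching points. Put
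\[
S_*=2\max_{z,e}|f_z(e)|+2,\qquad N_0=\max\{N_1,2S_*\}.
\]

For $\nu\geq2$ let $\mathbb T_\nu\subset\mathbb T$ consist of the multiples of $T_0/\nu$. For $d\ge\nu|E|$ choose a surjection $u\mapsto(e(u),z(u))$ from $K$ onto $E\times\mathbb T_\nu$, and a right inverse $\iota$ of it. We call $e(u)$ the label and $z(u)$ the \emph{clock} of the type $u$. The type $u$ mutates
\begin{itemize}
\item to $\iota(e,z(u))$ at rate $Q_{z(u)}(e(u),e)$, for $e\ne e(u)$ (\emph{label mutation});
\item to $\iota(e(u),z(u)+T_0/\nu)$ at rate $\nu/T_0$ (\emph{tick});
\item to a uniformly chosen type at rate $1/\nu$ (\emph{uniform mutation}).
\end{itemize}
For sufficiently large $B$ these rates have the form $Bb(u,v)$, where $b$ is stochastic with positive entries. Choose an injective $\tilde f:K\to\mathbb R$ with $|\tilde f(u)-f_{z(u)}(e(u))|\le1/\nu$, and number the types by increasing $\tilde f$. Put
\[
S=\max\tilde f-\min\tilde f\le S_*,\qquad\chi=(\tilde f-\min\tilde f)/S .
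\]
This is a time-homogeneous model of the kind defined in Section \ref{Smodels}. We compare it with the schedule as $\nu\to\infty$. All estimates will be uniform in $N\ge N_0$ and $d\ge\nu|E|$.

Construct the model graphically, as follows. Each pair of sites has events at rate $1$. With probability $1-S_*/N$ an event is neutral, and a fair coin selects the parent. Otherwise it is selective, and a uniform mark makes $i$ the parent with probability
\[
\frac12+\frac{\tilde f(x_i)-\tilde f(x_j)}{2S_*}.
\]
Each site also has independent Poisson processes of ticks, of uniform mutations and of potential label mutations. The potential label mutations occur at a fixed rate that dominates all $Q_z$, and uniform marks decide their effect.

From a sample, trace back the ancestral selection graph \cite{KN97}. At a neutral event a line follows the parent. At a selective event that touches a line, both sites are followed. When there are $k$ lines,
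\begin{itemize}
\item their number increases by one at rate at most $S_*k$;
\item it decreases by one at rate $\binom k2(1-S_*/N)\ge\frac12\binom k2$;
\item selective events between two lines occur at rate at most $\binom k2$.
\end{itemize}
So the number of lines is dominated by a fixed positive recurrent birth and death chain. It follows that the time until a single line remains is tight. Up to any fixed depth, the number of mergers and selective events in the graph is tight as well.

These events cut the graph into edges. Given the graph, the ticks along each edge form a Poisson process of rate $\nu/T_0$, and with probability tending to $1$ no uniform mutation hits the graph. By Doob's inequality we obtain, up to any fixed depth:
\begin{equation}\label{clock}
\parbox{0.8\textwidth}{the supremum, over all paths in the graph, of the difference between the advance of the clock and the elapsed time tends to $0$ in probability.}
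\end{equation}

Consider the stationary model. Apply (\ref{clock}) to the graph of two sites at time $0$, traced back until one line remains. It shows that the difference of the clocks at any two given sites at time $0$ tends to $0$ in probability.

Let $z_0$ be the clock at site $1$ at time $0$. Sample $n$ distinct individuals uniformly at an independent time $t$, uniform on $[T_0,2T_0)$. By stationarity and exchangeability, their distances have the law of $(\DD_\infty(i,j))_{i,j\le n}$. Run also the scheduled model from the labels at time $0$, with parameters $(Q_{z_0+r},f_{z_0+r})$ at time $r$, using the same events and marks.

The graph of the sample on $[0,t]$ is independent of the configuration at time $0$, and its number of lines is tight. So there are $\sigma_\nu\to0$ such that, with probability tending to $1$, every line at every time $r\in[0,t]$ has its clock within $\sigma_\nu$ of $z_0+r$.

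The set of times $r\le2T_0$ at which $z_0+r$ is within $\sigma_\nu$ of a switching point has Lebesgue measure tending to $0$. This set is determined at time $0$. So with probability tending to $1$ it contains no selective event and no potential label mutation of the graph.

Outside this set, and as long as the labels on the graph agree in the two models, both use the same matrix $Q$, and their fitness values differ by at most $1/\nu$. They then make the same decision at every potential label mutation. At a selective event they choose different parents with probability at most $1/(\nu S_*)$. Hence, with probability tending to $1$, the sample has the same ancestral lines on $[0,t]$ in both models.

Finally, given the configuration at time $0$, the position $z_0+t$ is uniform on $\mathbb T$. The period that contains $t$ began after time $0$. So (\ref{sched}) applies to the scheduled model in this period. Fix $\nu$ so large that the comparison fails with probability at most $\eps$, and put $d_0=\nu|E|$. This proves the theorem. \qed

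\end{document}
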